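\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{A counting proof of the 1/3-2/3 Conjecture for ordered sets with an acyclic cover graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zaguia showed that if the cover graph of a finite ordered set is a forest and the ordered set is not a chain, then it has a very good pair and consequently satisfies the 1/3-2/3 Conjecture. We give a short, self-contained proof of this theorem. The analysis of longest fences in the original proof is replaced by a count of the edges of the cover graph and the pigeonhole principle.
\end{abstract}

\section{Introduction}

In this note $P=(V,\leq)$ is a finite nonempty ordered set. It is a \emph{chain} if any two of its elements are comparable. A \emph{linear extension} of $P$ is a total order $\preceq$ on $V$ that contains $\leq$. We write $\mathbb{P}(x\prec y)$ for the probability that $x$ precedes $y$ in a linear extension chosen uniformly at random, and we say that $(x,y)$ is \emph{balanced} when this probability lies in $[1/3,2/3]$. According to the 1/3-2/3 Conjecture, posed independently by Kislitsyn \cite{ki}, Fredman \cite{fr} and Linial \cite{li}, chains are the only finite ordered sets without a balanced pair.

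The cases that have been settled include width two \cite{li}, semiorders \cite{br}, height two \cite{tgf}, $N$-free ordered sets \cite{za1}, Young diagrams \cite{os}, and ordered sets whose cover graph is a forest \cite{za2}. For arbitrary ordered sets, Aires, Chan, Pak and Panova \cite{acpp} recently obtained the statement with $1/3$ replaced by a constant slightly larger than $(5-\sqrt5)/10$. Further references are in the survey \cite{cp}. Our purpose is to simplify the proof for forests.

If $x<y$ and no element lies strictly between them, then $y$ is an \emph{upper cover} of $x$ and $x$ is a \emph{lower cover} of $y$. These pairs $\{x,y\}$ are the edges of the \emph{cover graph} $Cov(P)=(V,E)$, and we call $x$ the \emph{lower end} and $y$ the \emph{upper end} of the edge. A chain is \emph{saturated} if its consecutive elements are joined by edges. For $x\in V$ put
\[
D(x):=\{y: y<x\},\qquad U(x):=\{y: y>x\},\qquad U[x]:=U(x)\cup\{x\}.
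\]
The \emph{dual} of $P$ is obtained by reversing the order. The empty set counts as a chain.

\begin{definition}[Zaguia \cite{za2}]\label{def:vg}
Two distinct elements $a,b$ form a \emph{very good pair} if, either in $P$ or in its dual,
\begin{enumerate}[(i)]
\item $D(a)=D(b)$, and
\item each of $U(a)\setminus U(b)$ and $U(b)\setminus U(a)$ is a chain.
\end{enumerate}
\end{definition}

Such pairs are called \emph{almost twin} in \cite{os}. They are useful for the following reason.

\begin{thm}[Zaguia \cite{za2}]\label{thm:balanced}
If $P$ has a very good pair, then it has a balanced pair.
\end{thm}

For completeness, Section 2 contains a proof. It is Linial's exchange argument \cite{li} as adapted in \cite{za1,za2}, and we claim no novelty for it. The difficulty in the main theorem of \cite{za2}, which we state next, lies in finding the very good pair.

\begin{thm}[Zaguia \cite{za2}]\label{thm:forest}
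If $Cov(P)$ is a forest and $P$ is not a chain, then $P$ has a very good pair, and therefore a balanced pair.
\end{thm}

The proof in \cite{za2}, the only earlier one that we know of, describes these ordered sets by excluding crowns and diamonds. It then takes a longest fence, adjusts its ends, and examines in a series of cases how the other elements can be attached to it.

The proof in Section 3 uses no fences, crowns or diamonds. In the absence of a very good pair, one edge count shows that the cover graph is a tree which branches upwards in a very restricted way. We then delete one edge at each highest branching point. This leaves more components than there were highest branching points, and a component that contains none of them supplies the pair. Looking at highest branching points is an idea taken from the proof for $N$-free ordered sets \cite{za1}, and the kinds of very good pair that we meet already occur in \cite{za2}. The new ingredients are the two counting steps. They also give a little more: conditions (i) and (ii) can be met in $P$ itself whenever $P$ has at least as many minimal elements as maximal ones.

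\section{Proof of Theorem \ref{thm:balanced}}

\begin{proof}
An ordered set and its dual have the same balanced pairs, so let $a,b$ satisfy (i) and (ii) in $P$. By (i) they are incomparable, and by symmetry we may suppose that $\mathbb{P}(a\prec b)\leq 1/2$. List the chain $U[b]\setminus U(a)$ as $b=b_1<\cdots<b_r$. Each $b_i$ is incomparable to $a$. For $0\leq j\leq r$, let $q_j$ be the probability that exactly $j$ of the $b_i$ precede $a$. Then $q_0+\cdots+q_r=1$ and
\[
\mathbb{P}(a\prec b_j)=q_0+\cdots+q_{j-1}\qquad(1\leq j\leq r).
\]

We show that $q_j\leq q_{j-1}$ for $1\leq j\leq r$. Take a linear extension in which exactly $j$ of the $b_i$ precede $a$. Every element of $D(a)=D(b)$ precedes $b_j$. Every element of $U(b_j)$ follows $a$, because it either belongs to $U(a)$ or is some $b_i$ with $i>j$. Exchanging $a$ and $b_j$ therefore gives a linear extension, in which exactly $j-1$ of the $b_i$ precede $a$. This map is injective, so $q_j\leq q_{j-1}$.

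If $q_0\geq 1/3$, then $(a,b)$ is balanced. Otherwise every $q_j$ is less than $1/3$, so the first partial sum $q_0+\cdots+q_{j-1}$ to reach $1/3$ is less than $2/3$. As this sum is not $1$, we have $j\leq r$, and $(a,b_j)$ is balanced.
\end{proof}

\section{Proof of Theorem \ref{thm:forest}}

Call an element a \emph{fork} if it has at least two upper covers, and a \emph{junction} if it has at least two lower covers. A \emph{top fork} is a fork with no other fork above it.

If $y$ is the only upper cover of $x$, then $U(x)=U[y]$. Start at any element $x$, and move to the upper cover of the current element for as long as there is exactly one. This traces a chain $C(x)$ from $x$ to an element $x^+\geq x$ which is a fork or is maximal, and
\begin{equation}\label{eq:climb}
U[x]=C(x)\cup U(x^+).
\end{equation}
In particular, $U[x]$ is a chain if it contains no fork.

\begin{proof}[Proof of Theorem \ref{thm:forest}]
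By Theorem \ref{thm:balanced} it suffices to find a very good pair. Let $P$ have $m$ minimal elements, $M$ maximal elements and $k$ forks. Passing to the dual if necessary, we may assume that $m\geq M$. Suppose, for a contradiction, that no two distinct elements satisfy (i) and (ii) in $P$.

\medskip
\noindent\textbf{Claim 1:} $Cov(P)$ is a tree, every fork has exactly two upper covers, and every fork equals $s^+$ for some minimal element $s$.

\noindent\emph{Proof of Claim 1:} Let $s,t$ be distinct minimal elements. If $s^+=t^+$, or if $s^+$ and $t^+$ are both maximal, then \eqref{eq:climb} gives $U(s)\setminus U(t)\subseteq C(s)$ and $U(t)\setminus U(s)\subseteq C(t)$, so $(s,t)$ is very good. Hence $s\mapsto s^+$ is injective on the minimal elements, and at most one of its values is not a fork. Thus $m\leq k+1$.

Counting the edges by their lower ends gives $|E|\geq (|V|-M)+k$, and a forest has $|E|\leq |V|-1$. Therefore
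\[
m\;\leq\; k+1\;\leq\; |E|-|V|+M+1\;\leq\; M\;\leq\; m,
\]
and equality holds throughout. The first equality says that every fork is a value of $s\mapsto s^+$, the second that no fork has more than two upper covers, and the third that $Cov(P)$ is connected. This proves Claim 1.

\medskip
There is at least one fork. Otherwise $m\leq k+1=1$, so $V=U[s]$ for some $s$, and $P$ is a chain. Hence the number $\tau$ of top forks is positive.

Let $v$ be a top fork, with upper covers $a$ and $b$. Then $U[a]$ and $U[b]$ contain no fork, so they are chains. If neither $a$ nor $b$ were a junction, we would have $D(a)=D(v)\cup\{v\}=D(b)$, and $(a,b)$ would be very good. So for each top fork we can choose one edge that joins it to a junction above it. Call these $\tau$ edges \emph{marked}.

Deleting the marked edges splits the tree into $\tau+1$ components. \emph{One of these components, say $K$, contains no top fork.} In fact $K$ contains no fork at all. Indeed, from any fork a saturated chain leads up to a top fork. No edge of this chain is marked, since the lower end of each edge lies strictly below a fork. So every fork is in the same component as a top fork.

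Since $Cov(P)$ is connected and $K\neq V$, some marked edge has an end in $K$. This must be its upper end, which is a junction. Let $w$ be minimal among the junctions in $K$.

\medskip
\noindent\textbf{Claim 2:} For each lower cover $z$ of $w$, there is a minimal element $s\leq z$ of $P$ such that $U[s]\setminus U[w]$ is a chain.

\noindent\emph{Proof of Claim 2:} Suppose first that $\{z,w\}$ is marked. Then $z$ is a top fork. By Claim 1, it has exactly one upper cover $y$ besides $w$, and $z=s^+$ for some minimal element $s$. By \eqref{eq:climb},
\[
U[s]=C(s)\cup U[y]\cup U[w].
\]
Here $C(s)\cup U[y]$ is a chain, because $C(s)$ ends at $z<y$ and $U[y]$ contains no fork.

Suppose next that $\{z,w\}$ is not marked, so that $z\in K$. Follow a saturated chain $C$ down from $z$ to a minimal element $s$ of $P$. By the choice of $w$, no element of $K$ below $w$ is the upper end of a marked edge, so the descent never leaves $K$. Thus $C$ contains no fork, and $U[s]=C\cup U[w]$. This proves Claim 2.

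\medskip
Apply Claim 2 to two distinct lower covers of $w$, and let $s$ and $t$ be the resulting minimal elements. They are distinct, since otherwise the tree would contain two different paths from $s$ to $w$. We have $D(s)=D(t)=\varnothing$ and $U[w]\subseteq U(s)\cap U(t)$, so $U(s)\setminus U(t)$ and $U(t)\setminus U(s)$ are chains by Claim 2. Thus $s$ and $t$ satisfy (i) and (ii) in $P$, which is the desired contradiction.
\end{proof}

\end{document}
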